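\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CR}{\textsc{Cops and Robber}\xspace}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cn}{\mathsf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Meyniel's Conjecture Holds for Graphs of Diameter Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game of \CR, several cops chase one robber along the edges of a graph, and the \emph{cop number} is the least number of cops that can force a capture. Meyniel's conjecture asserts that connected graphs on $n$ vertices have cop number $O(\sqrt n)$. Lu and Peng [J. Graph Theory 71, 192--205 (2012)] proved it for graphs of diameter two and for bipartite graphs of diameter three. We settle the next case: every graph of diameter three, and more generally every graph of radius at most three, has cop number at most $53\sqrt n$. This is best possible up to the constant. The conjecture also follows for bipartite graphs of diameter four. In our strategy, a bound on the number of moves open to the robber is halved every two rounds, and the same seven teams of cops are reused throughout. The method also gives the bound $O(n/\sqrt b)$ for connected graphs in which every ball of radius three has at least $b$ vertices.
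\end{abstract}

\section{Introduction}

\CR is played on a finite, simple, connected, undirected graph $G$. First the cops choose their starting vertices, which need not be distinct, and then the robber $\R$ chooses his. The two sides then alternate, beginning with the cops, and both see all positions at all times. In a \emph{cop move}, each cop traverses at most one edge, and in a \emph{robber move}, $\R$ traverses at most one edge. The robber is \emph{captured} when he shares a vertex with a cop. The \emph{cop number} $\cn(G)$ is the least number of cops that can guarantee a capture. The game goes back to Quilliot~\cite{Quilliot} and to Nowakowski and Winkler~\cite{NW}, and the cop number to Aigner and Fromme~\cite{AF}.

The central problem about the game is \emph{Meyniel's conjecture}, first recorded by Frankl~\cite{Frankl}. It states that $\cn(G)=O(\sqrt n)$ for every connected graph $G$ on $n$ vertices; see~\cite{BB} for a survey. Lu and Peng~\cite{LP}, Scott and Sudakov~\cite{SS}, and Frieze, Krivelevich and Loh~\cite{FKL} independently proved the bound $n2^{-(1-o(1))\sqrt{\log_2 n}}$. Very recently, Erde~\cite{Erde} proved the \emph{weak} Meyniel conjecture, that $\cn(G)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$. The conjecture itself is known for some special classes, including binomial random graphs~\cite{PW} and abelian Cayley graphs~\cite{Bradshaw}.

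Graphs of small diameter are a natural test case, because the standard examples with cop number $\Omega(\sqrt n)$, the incidence graphs of projective planes, have diameter three. Lu and Peng~\cite{LP} proved that $\cn(G)\le 2\sqrt n-1$ if $G$ has diameter two, or is bipartite and has diameter three. Wagner~\cite{Wagner} lowered this to $\sqrt{2n}$. For arbitrary graphs of diameter three, the method of Lu and Peng gives $n^{2/3+o(1)}$, and Hosseini, Knox and Mohar~\cite{HKM} obtained $n^{4/7+o(1)}$. Erde's proof goes through a bound in terms of the diameter and the maximum degree, which improves the earlier results for fixed diameter. To the best of our knowledge, however, the conjectured bound $O(\sqrt n)$ has remained open for diameter three. We prove it here. Our proof needs only one vertex of eccentricity at most three, so it also covers many graphs of diameter four, five and six.

\subsection{Preliminaries}

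Throughout, $G$ is a connected graph with vertex set $V$, and $n=|V|$. All distances are measured in $G$. For $S\subseteq V$, let $N^r[S]$ be the set of vertices at distance at most $r$ from some vertex of $S$; in particular $N^r[\emptyset]=\emptyset$. We write $N[S]$ for $N^1[S]$, and $N^r[v]$ for $N^r[\{v\}]$. The \emph{distance-three domination number} $\gamma_3(G)$ is the least size of a set $S$ with $N^3[S]=V$. Thus $\gamma_3(G)=1$ exactly when $G$ has radius at most three.

Positions of cops are described by multisets of vertices, whose members are always counted with multiplicity. For a multiset $P$ and a set $Z\subseteq V$, we write $P(Z)$ for the number of members of $P$ lying in $Z$. For a positive integer $s$, a multiset $Q$ is an \emph{$s$-depot} if $Q(N^3[v])\ge 4s$ for every $v\in V$.

A vertex $v$ is \emph{dominated} if there is a cop in $N[v]$. We adopt the following rule, which overrides every other instruction given to the cops: if $\R$ is on a dominated vertex when the cops are to move, then they capture him.

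\subsection{Our Results and Techniques Used}

Our upper bounds use only one external result, Hall's theorem, in the following form.

\begin{proposition}[\cite{Hall}]\label{prop:hall}
Let $P$ be a multiset of vertices and let $U\subseteq V$. If $P(N^2[X])\ge |X|$ for every $X\subseteq U$, then the vertices $u\in U$ can be assigned distinct members of $P$, each at distance at most two from its vertex $u$.
\end{proposition}

We build on three known ideas. The first is to place cops at random and match them to the possible future positions of the robber; see~\cite{LuczakPralat,LP,SS,FKL}. The second is to station cops greedily on vertices that still have many undominated neighbours, as in Wagner's proof for diameter two~\cite{Wagner}. The third is to release a team of cops and use it again. This goes back to Aigner and Fromme~\cite{AF}, and repeated rounds of the matching strategy were used for small diameter in~\cite{HKM}.

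The main point is that the first two ideas feed each other. Suppose that $\R$ has at most $d$ options for his next move. A team of $O(\sqrt n)$ random cops covers all these options, apart from a set $B$ for which $Z=N^2[B]$ typically has $O(d\sqrt n)$ vertices. So $\R$ must enter $B$, and his two following moves stay in $Z$. In that time a second team makes three moves, which is enough to occupy any $O(\sqrt n)$ vertices when the radius is three. Chosen greedily, these vertices leave $\R$ at most $d/2$ options. We can then repeat the process.

Asking a single random team to work in every situation would cost a logarithmic factor in the union bound. We avoid this as follows. Each team is positioned only six moves in advance, when few situations remain possible. It may fail in some of these, and a few extra cops steer $\R$ away from the failures. The outcome is the following lemma, proved in Section~\ref{sec:strategy}.

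\begin{lemma}\label{lem:main}
Suppose that $G$ has an $s$-depot with $q$ members, lying on $q'$ distinct vertices. Then
\[
\cn(G)\le 3q+4q'+\frac{56n}{s}.
\]
Moreover, this many cops can capture $\R$ within $2\lceil\log_2 n\rceil+4$ cop moves after the initial placement.
\end{lemma}

From Lemma~\ref{lem:main} we derive our main theorem, also in Section~\ref{sec:strategy}.

\begin{theorem}\label{thm:main}
Every connected graph $G$ on $n$ vertices satisfies $\cn(G)\le 53\sqrt{\gamma_3(G)\,n}$.
\end{theorem}

\begin{corollary}\label{cor:diam}
If $G$ has radius at most three, and in particular if $G$ has diameter at most three, then $\cn(G)\le 53\sqrt n$. If $G$ is bipartite and has diameter at most four, then $\cn(G)\le 75\sqrt n$.
\end{corollary}
\begin{proof}
In the first case $\gamma_3(G)=1$. In the second case we may assume that $G$ has an edge $uv$. Every vertex is at odd distance, and hence at distance at most three, from one of $u$ and $v$. So $\gamma_3(G)\le 2$, and $53\sqrt2<75$.
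\end{proof}

The order of magnitude in Corollary~\ref{cor:diam} cannot be improved, because of the following classical bound.

\begin{proposition}[\cite{AF}]\label{prop:girth}
If $G$ has girth at least five and minimum degree $\delta$, then $\cn(G)\ge\delta$.
\end{proposition}

Indeed, the incidence graph of a projective plane of order $p$ has $n=2(p^2+p+1)$ vertices, diameter three and girth six, and it is $(p+1)$-regular. Its cop number is therefore at least $p+1>\sqrt{n/2}$.

Lemma~\ref{lem:main} also applies when the balls of radius three are merely large. We prove the following in Section~\ref{sec:balls}.

\begin{theorem}\label{thm:balls}
Let $b\ge1$. If $G$ is connected and $|N^3[v]|\ge b$ for every vertex $v$, then $\cn(G)\le 217\,n/\sqrt b$.
\end{theorem}

In particular, for each fixed $\varepsilon>0$, Meyniel's conjecture holds for graphs in which every ball of radius three contains at least $\varepsilon n$ vertices.

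\section{Halving the Robber's Options}\label{sec:halving}

This section contains the deterministic step of the strategy. In the lemma below, $A$ should be thought of as the set of options of $\R$, and $P$ as the positions of one team of cops.

\begin{lemma}\label{lem:halving}
Let $P$ be a multiset of vertices, let $A\subseteq V$, and let $d>0$. There are sets $B\subseteq A$ and $\Sigma\subseteq V$ with the following properties.
\begin{enumerate}
\item[(i)] $P(N^2[B])\le |B|$.
\item[(ii)] The vertices $a\in A\setminus B$ can be assigned distinct members of $P$, each at distance at most two from its vertex $a$.
\item[(iii)] $|\Sigma|\le 2|N^2[B]|/d$.
\item[(iv)] $|N[y]\setminus N[\Sigma]|\le d/2$ for every $y\in N[B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The empty set satisfies (i), so we may let $B$ be a largest subset of $A$ satisfying (i). Suppose that some $X\subseteq A\setminus B$ has $P(N^2[X])<|X|$. Then $X$ is nonempty and
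\[
P(N^2[B\cup X])\le P(N^2[B])+P(N^2[X])<|B\cup X|,
\]
which contradicts the choice of $B$. Hence Proposition~\ref{prop:hall} gives (ii).

Let $Z=N^2[B]$ and start with $\Sigma=\emptyset$. As long as some vertex $y$ satisfies $|(N[y]\cap Z)\setminus N[\Sigma]|>d/2$, add $y$ to $\Sigma$. Each addition increases $|N[\Sigma]\cap Z|$ by more than $d/2$. So the process stops after at most $2|Z|/d$ additions, which gives (iii). If $y\in N[B]$, then $N[y]\subseteq Z$, and so the stopping condition gives (iv).
\end{proof}

For every triple $(P,A,d)$ we fix, once and for all, one pair of sets as in Lemma~\ref{lem:halving}. We denote them by $B(P,A,d)$ and $\Sigma(P,A,d)$.

\section{Cops and Robber on Graphs with a Depot}\label{sec:strategy}

\subsection{Definitions and Preliminaries}

Fix an $s$-depot $Q$ with $q$ members on $q'$ distinct vertices. Put
\[
m=\lceil\log_2 n\rceil\qquad\text{and}\qquad d_i=2^{m-i}\quad(0\le i\le m+1).
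\]
Thus $d_0\ge n$, the numbers $d_0,\dots,d_m$ are positive integers, and $d_{m+1}=1/2$. The cops are divided into three \emph{squads} and four \emph{patrols}.

\medskip
\noindent\textbf{Squads:} A squad consists of $q$ cops, one for each member of $Q$. That member is the cop's \emph{home}.

\begin{observation}\label{obs:squad}
Let $T\subseteq V$ with $|T|\le 4s$. A squad that is at home can occupy all of $T$ in three moves, and can return home in three more.
\end{observation}
\begin{proof}
Each vertex of $T$ has at least $4s\ge|T|$ cops of the squad within distance three. So the vertices of $T$ can choose distinct such cops one after another.
\end{proof}

\noindent\textbf{Patrols and Placements:} Assign each vertex of $G$ to a nearest vertex of $Q$. This partitions $V$ into nonempty \emph{cells} $V_1,\dots,V_{q'}$, and any two vertices in the same cell are at distance at most six. A patrol has $k_t=\lceil 14|V_t|/s\rceil$ cops attached to the cell $V_t$, for each $t$. It therefore has at most $14n/s+q'$ cops, and the total number of cops in the seven teams is at most
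\begin{equation}\label{eq:count}
3q+4q'+\frac{56n}{s}.
\end{equation}
A \emph{placement} puts each cop of a patrol on a vertex of that cop's cell. We also regard a placement as a multiset of vertices. The bound on distances within a cell gives the following.

\begin{observation}\label{obs:patrol}
A patrol can get from any placement to any other placement in six moves.
\end{observation}

\noindent\textbf{States and Children:} For $0\le i\le m+1$, an \emph{$i$-state} is a set $A\subseteq V$ with $|A|\le d_i$. In particular, $V$ is a $0$-state, and the only $(m+1)$-state is the empty set.

During the game the cops will select placements $P_0,P_1,\dots,P_m$, in this order. Let $i\le m$, suppose that $P_i$ has been selected, and let $A$ be an $i$-state. Write $B=B(P_i,A,d_i)$ and $\Sigma=\Sigma(P_i,A,d_i)$. We call the $i$-state $A$ \emph{good} if
\[
|N^2[B]|\le s\,d_i/2,
\]
and \emph{bad} otherwise. A bad state has no children. A good state has one \emph{child} for each $y\in N[B]$, namely
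\[
A^y=N[y]\setminus N[\Sigma].
\]
Children belonging to different vertices $y$ are counted separately, even if they are equal as sets.

\begin{observation}\label{obs:children}
If $A$ is a good $i$-state, then $|\Sigma|\le s$, the state $A$ has at most $s\,d_{i+1}$ children, and each child is an $(i+1)$-state.
\end{observation}
\begin{proof}
The first and last assertions follow from parts (iii) and (iv) of Lemma~\ref{lem:halving}. The second holds because $|N[B]|\le|N^2[B]|\le s\,d_i/2$.
\end{proof}

\noindent\textbf{Descendants:} Let $0\le i\le j\le m$ and let $A$ be an $i$-state. We define the multiset of \emph{$j$-descendants} of $A$ recursively. If $j=i$, it consists of $A$ alone. If $j>i$, it is the union, with multiplicities, of the multisets of $j$-descendants of the children of $A$. This multiset is determined by $A$ and $P_i,\dots,P_{j-1}$; it does not depend on $P_j$.

Once $P_j$ has been selected, let $\beta_{i,j}(A)$ be the number of $j$-descendants of $A$ that are bad $j$-states. Thus $\beta_{i,i}(A)=0$ exactly when $A$ is good. If $A$ is good and $j>i$, then
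\begin{equation}\label{eq:beta}
\beta_{i,j}(A)=\sum_{y\in N[B]}\beta_{i+1,j}(A^y).
\end{equation}

\subsection{Choosing the Placements}

In a \emph{random placement}, each cop is put on a uniformly random vertex of its cell, independently of the others.

\begin{lemma}\label{lem:random}
Let $0\le j\le m$ and let $A$ be a fixed $j$-state. If $P_j$ is a random placement, then $A$ is bad with probability less than $8^{-d_j}$.
\end{lemma}
\begin{proof}
Write $d=d_j$ and $P=P_j$. For every fixed $Z\subseteq V$, independence gives
\[
\mathbb E\bigl[2^{-P(Z)}\bigr]
=\prod_{t=1}^{q'}\Bigl(1-\frac{|Z\cap V_t|}{2|V_t|}\Bigr)^{k_t}
\le\exp\Bigl(-\sum_{t=1}^{q'}\frac{k_t\,|Z\cap V_t|}{2|V_t|}\Bigr)
\le e^{-7|Z|/s}.
\]
So if $|Z|>sd/2$, then by Markov's inequality
\[
\Pr[P(Z)\le d]\le 2^d\,\mathbb E\bigl[2^{-P(Z)}\bigr]\le 2^d e^{-7d/2}.
\]
If $A$ is bad, then by Lemma~\ref{lem:halving}(i) there is a set $B\subseteq A$ with $|N^2[B]|>sd/2$ and $P(N^2[B])\le|B|\le d$. The set $A$ has at most $2^d$ subsets. By the union bound, $A$ is bad with probability at most $(4e^{-7/2})^d$. This is less than $8^{-d}$, since $e^{7/2}>32$.
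\end{proof}

When $d_j$ is small, this probability is only a constant, so we cannot expect all the relevant states to be good. It will be enough that few of them are bad.

\begin{lemma}\label{lem:choose}
Let $0\le i\le j\le m$ with $j-i\le 3$, let $A$ be an $i$-state, and suppose that $P_i,\dots,P_{j-1}$ have been selected. Then $P_j$ can be selected so that $\beta_{i,j}(A)<s^{j-i}$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:children}, the number of $j$-descendants of $A$ is at most
\[
\prod_{h=i+1}^{j}s\,d_h\;\le\; s^{j-i}\,(4d_j)(2d_j)\,d_j\;=\;s^{j-i}(2d_j)^3\;\le\; s^{j-i}\,8^{d_j}.
\]
Here we used that $d_j$ is a positive integer, so that $2d_j\le 2^{d_j}$. These descendants do not depend on $P_j$. Hence, by Lemma~\ref{lem:random}, the expected value of $\beta_{i,j}(A)$ for a random placement $P_j$ is less than $s^{j-i}$. Some placement attains at most the expected value.
\end{proof}

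Randomness is used only to prove that a suitable placement exists. The strategy below is deterministic.

\subsection{Algorithm for the Cops}

We divide the game into \emph{phases} $0,1,2,\dots$. Each phase consists of a cop move, a robber move, a second cop move and a second robber move. Number the patrols modulo $4$ and the squads modulo $3$. The teams keep to the following timetable.

\begin{enumerate}
\item \textit{Patrols.} Let $0\le j\le m$. If $j\le2$, then $P_j$ is selected before the game, and patrol $j$ starts on $P_j$ and waits there. Any other patrol starts on an arbitrary placement. If $j\ge3$, then $P_j$ is selected at the start of phase $j-3$, and patrol $j$ travels to $P_j$ during the six cop moves of phases $j-3$, $j-2$ and $j-1$. In both cases, patrol $j$ stands on $P_j$ at the start of phase $j$. In the first cop move of phase $j$, each of its cops may take one step. In the second, they all step back to $P_j$.

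\item \textit{Squads.} All squads start at home. At the start of phase $i$, where $0\le i\le m$, a \emph{target set} $T_i$ with $|T_i|\le4s$ is selected. Squad $i$ travels to $T_i$ during the two cop moves of phase $i$ and the first cop move of phase $i+1$. It returns home during the next three cop moves, and so it is at home at the start of phase $i+3$.
\end{enumerate}

By Observations~\ref{obs:squad} and~\ref{obs:patrol}, the timetable can be kept whichever placements and target sets are selected, and no team ever has two tasks at once. Put $T_{-1}=\emptyset$. For $0\le i\le m+1$, the timetable ensures that
\begin{equation}\label{eq:occupied}
\text{after the first cop move of phase $i$, every vertex of $T_{i-1}$ is occupied.}
\end{equation}

Let $0\le i\le m+1$, and let $w$ be the vertex of $\R$ at the start of phase $i$. We say that phase $i$ starts in a \emph{controlled position} if there is an $i$-state $A$ such that
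\begin{enumerate}
\item[(C1)] $N[w]\setminus A\subseteq N[T_{i-1}]$, and
\item[(C2)] $\beta_{i,j}(A)<s^{j-i}$ for every $j$ with $i\le j\le\min\{i+2,m\}$.
\end{enumerate}
Condition (C2) involves only placements that were selected before phase $i$. The next lemma shows that control can be maintained.

\begin{lemma}\label{lem:step}
Let $0\le i\le m$, and suppose that phase $i$ starts in a controlled position. Then the cops can ensure that either $\R$ is captured no later than the first cop move of phase $i+1$, or phase $i+1$ starts in a controlled position.
\end{lemma}
\begin{proof}
Let $w$ and $A$ be as in the definition, and write $B=B(P_i,A,d_i)$ and $\Sigma=\Sigma(P_i,A,d_i)$. Taking $j=i$ in (C2) gives $\beta_{i,i}(A)<1$, so $A$ is good. Let $J$ be the set of integers $j$ with $i+1\le j\le\min\{i+3,m\}$.

\medskip
\noindent\textbf{Selecting the placement.} If $i+3\le m$, we use Lemma~\ref{lem:choose} to select $P_{i+3}$ so that $\beta_{i,i+3}(A)<s^3$. Together with (C2), this gives
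\begin{equation}\label{eq:few}
\beta_{i,j}(A)<s^{j-i}\qquad\text{for every }j\in J.
\end{equation}

\noindent\textbf{Selecting the target set.} For $j\in J$, let
\[
X_j=\bigl\{y\in N[B]:\ \beta_{i+1,j}(A^y)\ge s^{j-i-1}\bigr\}.
\]
By \eqref{eq:beta} and \eqref{eq:few}, we have $|X_j|\,s^{j-i-1}<s^{j-i}$, and so $|X_j|<s$. We select
\[
T_i=\Sigma\cup\bigcup_{j\in J}X_j.
\]
Since $|\Sigma|\le s$ by Observation~\ref{obs:children} and $|J|\le3$, we have $|T_i|\le4s$, as the timetable requires.

\medskip
\noindent\textbf{Playing the phase.} Patrol $i$ stands on $P_i$. By Lemma~\ref{lem:halving}(ii), each $a\in A\setminus B$ has its own cop of this patrol within distance two. In the first cop move, that cop steps to, or stays on, a vertex of $N[a]$. After this move, every vertex of $A\setminus B$ is dominated by patrol $i$. Every vertex of $N[w]\setminus A$ is dominated as well, by (C1) and \eqref{eq:occupied}. Hence all of $N[w]\setminus B$ is dominated.

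Now $\R$ moves to some $x\in N[w]$, possibly $x=w$. If $x\notin B$, he is captured in the second cop move. So assume that $x\in B$. The cops make their second move according to the timetable, and $\R$ moves to some $y\in N[x]\subseteq N[B]$. This ends phase $i$.

If $y\in T_i$, then by \eqref{eq:occupied} he is captured no later than the first cop move of phase $i+1$. Otherwise, consider the child $A^y$, which is an $(i+1)$-state by Observation~\ref{obs:children}. We have
\[
N[y]\setminus A^y\subseteq N[\Sigma]\subseteq N[T_i],
\]
which is (C1) for phase $i+1$. Moreover, $y$ lies in no $X_j$, so $\beta_{i+1,j}(A^y)<s^{j-(i+1)}$ for every $j\in J$. This is (C2) for phase $i+1$.
\end{proof}

We can now prove Lemma~\ref{lem:main} and the main theorem.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Before the game, apply Lemma~\ref{lem:choose} to the $0$-state $V$, successively for $j=0,\dots,\min\{2,m\}$. This selects the initial placements so that $\beta_{0,j}(V)<s^j$ for all these $j$. Wherever $\R$ starts, (C1) and (C2) hold with $A=V$, and so phase $0$ starts in a controlled position.

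By Lemma~\ref{lem:step} and induction, either $\R$ is captured no later than the first cop move of phase $m+1$, or that phase starts in a controlled position. In the second case the state is empty, so the vertex $w$ of $\R$ satisfies $N[w]\subseteq N[T_m]$. By \eqref{eq:occupied}, all of $N[w]$ is dominated after the first cop move of phase $m+1$, and $\R$ is captured no later than the second. At most $2(m+2)$ cop moves have been made, and the number of cops is bounded by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\gamma_3(G)$. If $n<256\gamma$, then $\cn(G)\le n<16\sqrt{\gamma n}$. So assume that $n\ge256\gamma$, which means that $16\gamma\le\sqrt{\gamma n}$.

Take a set $S$ of $\gamma$ vertices with $N^3[S]=V$, and let $s=\lceil2\sqrt{n/\gamma}\,\rceil$. The multiset consisting of $4s$ copies of each vertex of $S$ is an $s$-depot, with $q=4s\gamma$ and $q'=\gamma$. By Lemma~\ref{lem:main},
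\[
\cn(G)\le 12s\gamma+4\gamma+\frac{56n}{s}
\le 24\sqrt{\gamma n}+16\gamma+28\sqrt{\gamma n}
\le 53\sqrt{\gamma n}.\qedhere
\]
\end{proof}

\section{Cops and Robber on Graphs with Large Balls}\label{sec:balls}

Suppose that every ball of radius three has at least $b$ vertices. The usual estimate for the domination number gives $\gamma_3(G)\le n(1+\ln b)/b$, so applying Theorem~\ref{thm:main} directly would lose a factor of $\sqrt{1+\ln b}$. We avoid this loss by building the depot at random.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $s=\lceil2\sqrt b\,\rceil$, so that $2\sqrt b\le s\le3\sqrt b$. Let $Q_0$ consist of $t=\lceil8sn/b\rceil$ independent uniformly random vertices. Since $b\le n$, we have $t\le 24n/\sqrt b+1\le25n/\sqrt b$.

Call a vertex $v$ \emph{deficient} if $Q_0(N^3[v])<4s$. We have
\[
\mathbb E\bigl[2^{-Q_0(N^3[v])}\bigr]\le\Bigl(1-\frac{b}{2n}\Bigr)^t\le e^{-4s}.
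\]
By Markov's inequality, $v$ is deficient with probability at most $(2/e)^{4s}\le e^{-s}$. So we can fix $Q_0$ with at most $ne^{-s}$ deficient vertices.

Add $4s$ copies of each deficient vertex to $Q_0$. The result is an $s$-depot. Since $s^2e^{-s}\le1$, its size $q$ satisfies
\[
q\le t+4sne^{-s}\le t+\frac{4n}{s}\le\frac{27n}{\sqrt b}.
\]
As $q'\le q$, Lemma~\ref{lem:main} gives $\cn(G)\le7q+56n/s\le(189+28)\,n/\sqrt b=217\,n/\sqrt b$.
\end{proof}

\section{Final Remarks and Future Directions}

We have shown that $53\sqrt n$ cops suffice on every graph of diameter three, whereas more than $\sqrt{n/2}$ are needed for infinitely many $n$. We have not tried to optimize the constant, and it would be interesting to know its true value.

Our argument does not prove Meyniel's conjecture for arbitrary graphs of diameter four. The obstacle is one of timing. A patrol has two moves to answer one move of the robber. Its failure confines him to a small set for three moves, and these three moves are all the time that a squad has to reach its targets. With a longer warning, the robber's options form a tree of depth at least two, and one cop can no longer dominate them as it dominates a neighbourhood.

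\begin{question}
Is $\cn(G)=O(\sqrt n)$ for every $n$-vertex graph $G$ of diameter four?
\end{question}

The proof also depends on the graph being undirected. The set $N^2[B]$ is both the set from which cops can reach $B$ in two moves and the set that the robber can reach from $B$ in two moves. In a digraph these two sets may have very different sizes, and it would be interesting to know whether the bound $O(\sqrt n)$ still holds for strongly connected digraphs of diameter three.

\end{document}
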